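\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Exact relativistic observables in rotating black bounce spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the bounce parameter $\alpha$ affects orbits and light rays in the black bounce spacetime with spin $a$ and charge $q$, for all $a^2+q^2\leq M^2$. No assumption is made on field strength, eccentricity or inclination. For every bound orbit that stays outside the throat, we show that the radial period, the periastron advance and, for $a\neq0$, the nodal advance are power series in $\alpha^2$ whose correction terms are all positive. The series converge exactly until the throat reaches the periastron, and we bound their sums from both sides. We also prove that the periastron precession rate, the Lense--Thirring precession rate and the mean redshift increase strictly with $\alpha$, while the range of the redshift does not change. Once the throat exceeds the periastron, both advances decrease with $\alpha$. For every scattered light ray, we prove that the bending angle, the time delay and, for $a\neq0$, the rotation of the orbital plane increase strictly with $\alpha$. The enhancement of precession and deflection previously reported for the static geometry in the weak field is thus an exact property of generic geodesics in the rotating family.
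\end{abstract}

\maketitle

\section{Introduction}

Periastron precession, gravitational redshift and light bending were the first tests passed by General Relativity (GR)~\cite{Will}. They can now be repeated around supermassive compact objects. The redshift and the precession of the star S2 have been measured at the Galactic Center~\cite{GRAVITY}, and the Event Horizon Telescope has resolved the strongly lensed emission around Sgr~A*~\cite{EHT}. Such data make it possible to compare the black holes of GR with alternatives that contain no singularity.

One of the simplest alternatives is the black bounce of Simpson and Visser~\cite{SV}, in which the center is replaced by a throat of radius $\alpha$. It is a regular black hole for small $\alpha$ and a traversable wormhole for large $\alpha$. Spin and charge were added in Refs.~\cite{Mazza,Franzin}.

For the static geometry, the literature covers weak and strong lensing~\cite{Nascimento,Tsukamoto,Lobo}, precessing orbits~\cite{ZhouXie} and the motion of the S-stars~\cite{DellaMonica,Silva}. Ovejero-Berm\'udez, de la Cruz-Dombriz and Della Monica~\cite{ODD} combined weak-field expansions with numerical integrations. They concluded that $\alpha$ enhances both the periastron advance and the light deflection, and that it delays the redshift peaks without visibly changing their height. They left rotation to future work. Ara\'ujo Filho~\cite{Araujo} has since treated static orbits of finite eccentricity exactly, in a bumblebee extension of the model. For rotating geometries, there are studies of periodic equatorial orbits~\cite{Bragado}, orbital frequencies~\cite{Jiang,Neshat}, strong lensing in or near the equatorial plane~\cite{Islam,Ghosh,Islam2} and shadows~\cite{Shaikh,Lima}. We are not aware of a result that fixes the sign of the effect of $\alpha$ on inclined, eccentric orbits or on arbitrary scattered rays.

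This sign is not evident. Frame dragging competes with the orbital motion on retrograde trajectories, and the nodal motion contains two terms that can have opposite signs. Moreover, the throat lengthens the orbital period, so a larger advance per orbit need not give a larger advance per unit time.

In this work, we settle the question for the whole range $a^2+q^2\leq M^2$. We compare geodesics with the same constants of motion, and hence the same turning radii and inclination. For all bound orbits and scattered rays that avoid the throat, we prove that the precession, the deflection and the elapsed time increase strictly with $\alpha$. The same holds for the precession rates and the mean redshift. The proofs rest on a set of inequalities that hold at every point of a geodesic. As a by-product we obtain weak-field terms that couple $\alpha$ to spin and charge, and we correct two coefficients of Ref.~\cite{ODD}.

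Section~\ref{sec:theory} introduces the metric and describes its geodesics by means of a precessing orbital plane. Section~\ref{sec:timelike} deals with bound orbits and Sec.~\ref{sec:null} with light rays. We discuss the results in Sec.~\ref{sec:conclusions}. The pointwise inequalities are proved in the two appendices. We set $c=G=1$ and use the signature $(-,+,+,+)$. All results are analytical.

\section{Theoretical Framework}
\label{sec:theory}

The black bounce with mass $M>0$, spin parameter $a\geq0$ and charge $q$ has the line element~\cite{Mazza,Franzin}
\begin{equation}
\dd s^2=-\frac{\Delta}{\Sigma}\left(\dd t-a\sin^2\theta\,\dd\varphi\right)^2
+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)\dd\varphi-a\,\dd t\right]^2
+\frac{\Sigma}{\Delta}\dd\xi^2+\Sigma\,\dd\theta^2,
\label{metric}
\end{equation}
where $\xi\in\mathbb{R}$ and
\begin{equation}
r=\sqrt{\xi^2+\alpha^2},\qquad \Sigma=r^2+a^2\cos^2\theta,\qquad \Delta=r^2-2Mr+a^2+q^2 .
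\end{equation}
For $\alpha=0$ this is the Kerr--Newman metric. For $a=q=0$ it is the Simpson--Visser metric, with areal radius $r$. We assume $a^2+q^2\leq M^2$, so that $\Delta$ has a largest zero $r_+\geq M$. The geometry is a black hole for $\alpha<r_+$, a one-way wormhole for $\alpha=r_+$ and a traversable wormhole for $\alpha>r_+$. We only consider motion at $r>r_+$, where
\begin{equation}
0<\Delta\leq(r-M)^2,\qquad 2Mr-q^2>Mr .
\label{Deltabound}
\end{equation}

\subsection{Geodesics}

The Hamilton--Jacobi equation separates as in the Kerr--Newman case~\cite{Carter,Franzin}. Let $E$, $L$ and $Q$ be the energy, axial angular momentum and Carter constant of a neutral test particle, and put $K=Q+(L-aE)^2\geq0$. We take $\mu=1$ for massive particles, and $\mu=0$, $E=1$ for light. Dots denote derivatives with respect to the Mino time $\lambda$~\cite{Mino}, defined by $\dd\tau=\Sigma\,\dd\lambda$ with $\tau$ the proper time or affine parameter. Primes denote derivatives with respect to $r$. With $P=E(r^2+a^2)-aL$ and $\beta=a^2(\mu^2-E^2)$, the equations of motion are
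\begin{align}
\dot\xi^2&=R(r)\equiv P^2-\Delta(\mu^2r^2+K),\label{radial}\\
\dot\theta^2&=Q-\cos^2\theta\left(\beta+\frac{L^2}{\sin^2\theta}\right),\label{polar}\\
\dot\varphi&=\frac{aP}{\Delta}-aE+\frac{L}{\sin^2\theta},\label{azimuth}\\
\dot t&=E\Sigma+(2Mr-q^2)\frac{P}{\Delta}.\label{time}
\end{align}
Future-directed motion has $P>0$. In expanded form, the radial potential is
\begin{equation}
R=(E^2-\mu^2)r^4+2M\mu^2r^3-(Q+L^2+\beta+\mu^2q^2)r^2+2MKr-(a^2Q+q^2K).
\label{Rexp}
\end{equation}
As noted in Refs.~\cite{Mazza,Lima}, these functions of $r$ and $\theta$ do not contain $\alpha$. The throat enters only through the relation between $\xi$ and $r$, which gives
\begin{equation}
\dd\lambda=\frac{w\,|\dd r|}{\sqrt R},\qquad w=\left(1-\alpha^2u^2\right)^{-1/2},\qquad u\equiv\frac1r .
\label{weight}
\end{equation}
From now on, $M,a,q,E,L$ and $Q$ are held fixed when $\alpha$ is varied.

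\subsection{Motion in terms of a precessing orbital plane}

The azimuth $\varphi$ need not be monotonic along an inclined geodesic, so we use the angles of celestial mechanics instead. For their use with Kerr orbits, see Ref.~\cite{Sibgatullin}. The appendices show that all the geodesics whose angles we study satisfy
\begin{equation}
Q\geq0,\qquad Q+L^2>|\beta| .
\label{Qcond}
\end{equation}
Let $\ell^2$, with $\ell>0$, be the larger root of $(x-L^2)(x+\beta)-Qx=0$. The left-hand side is nonpositive at $x=L^2$, and the roots add up to $Q+L^2-\beta$. Hence $\ell^2\geq L^2$ and $\ell^2>\max(0,-\beta)$, and we can define an inclination $\iota\in[0,\pi]$ by
\begin{equation}
L=\ell\cos\iota,\qquad Q=(\ell^2+\beta)\sin^2\iota .
\end{equation}
We introduce the argument of latitude $\psi$ and the longitude of the node $\Omega$ through
\begin{equation}
\cos\theta=\sin\iota\sin\psi,\qquad
\sin\theta\,{\rm e}^{{\rm i}(\varphi-\Omega)}=\cos\psi+{\rm i}\cos\iota\sin\psi .
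\label{euler}
\end{equation}
Thus $(\Omega,\iota,\psi)$ are Euler angles of an orbital frame. Equations~\eqref{polar} and \eqref{azimuth} are equivalent to
\begin{equation}
\dot\psi=\sqrt{\ell^2+\beta\sin^2\theta},\qquad
\dot\Omega=\frac{aP}{\Delta}-aE-\frac{\beta\cos\iota}{\ell+\dot\psi}.
\label{psiOmega}
\end{equation}
These equations are regular for polar orbits, and they define $\psi$ and $\Omega$ by continuity for equatorial ones. The angle $\phi$ swept within the orbital plane is obtained by projecting the angular velocity of the frame on the normal to the plane,
\begin{equation}
\dot\phi=\dot\psi+\cos\iota\,\dot\Omega .
\end{equation}
For prograde and retrograde equatorial motion $\dot\phi=\pm\dot\varphi$. For $a=0$ one has $\dot\Omega=0$, and $\phi$ is the usual polar angle in the fixed orbital plane.

It is convenient to define the constants
\begin{equation}
k=a\cos\iota,\qquad \sigma=a^2\sin^2\iota,\qquad v=\frac{\ell}{E}-k,\qquad j=\sigma-kv,
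\end{equation}
for which $P=E(r^2+j)$ and $K=E^2v^2+\mu^2\sigma$. Retrograde motion corresponds to $k<0$. We also need two radial functions,
\begin{equation}
y=\frac{\Delta}{r^2+j},\qquad \zeta=2y-1+\frac Mr,
\qquad\text{which obey}\qquad y'=\frac{2r(y-\zeta)}{r^2+j}.
\label{ydef}
\end{equation}
In the Schwarzschild case, $y=1-2M/r$ and $\zeta=1-3M/r$. The rates of interest become
\begin{equation}
\dot\phi=E\left(V+\frac ky\right),\qquad
\dot\Omega=aE\left(\frac1y-1\right)+\nu,\qquad
\dot t=E\left(r^2+m+\frac{2Mr-q^2}{y}\right),\qquad
\dot\tau=r^2+m,
\label{rates}
\end{equation}
where the dependence on $\psi$ is contained in
\begin{equation}
V=v+\delta,\qquad
\delta=\frac{\beta\sin^2\iota\cos^2\psi}{E(\ell+\dot\psi)},\qquad
\nu=-\frac{\beta\cos\iota}{\ell+\dot\psi},\qquad
m=\sigma\sin^2\psi .
\label{polarparts}
\end{equation}
Each rate in Eq.~\eqref{rates} is the sum of a function of $r$ and a function of $\psi$.

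\section{Time-like geodesics in the rotating black bounce spacetime}
\label{sec:timelike}

\subsection{Constraints on bound orbits}

We consider constants of motion for which $R>0$ between two simple zeros, $r_+<r_p<r_a$. The semi-latus rectum $p$ and the eccentricity $e$ are defined by $r_p=p/(1+e)$ and $r_a=p/(1-e)$. They do not depend on $\alpha$. In Appendix~\ref{app:bound} we show that $1/3<E^2<1$, that $E$ and $v$ are positive, and that
\begin{equation}
R=(1-E^2)(r_a-r)(r-r_p)(r-r_3)(r-r_4),\qquad 0\leq r_3,r_4<r_p .
\label{roots}
\end{equation}
We also prove that, for all $r\in[r_p,r_a]$ and all $\psi$,
\begin{equation}
\epsilon<\zeta<y<E,\qquad \text{where}\quad \epsilon\equiv\max(0,-k/v),
\label{key}
\end{equation}
and
\begin{equation}
|\nu|\leq\tfrac12a(1-E^2),\qquad 0\leq E\ell\,\delta\leq\tfrac12\sigma(1-E^2),\qquad 0\leq m\leq\sigma .
\label{polarbounds}
\end{equation}
The lower bound on $\zeta$ in Eq.~\eqref{key} is the essential one. For $a=q=0$ it states that the orbit lies outside $r=3M$. For retrograde orbits it limits the strength of frame dragging.

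Equations~\eqref{ydef} and \eqref{key} imply $y'>0$. They also give $Vy+k\geq v(y-\epsilon)>0$, so that $\dot\phi>0$. For $a>0$ we further obtain
\begin{equation}
\dot\Omega>a(1-E)-\tfrac12a(1-E^2)=\tfrac12a(1-E)^2>0 .
\end{equation}
All four rates in Eq.~\eqref{rates} are therefore positive. Here and below, statements about the node refer to $a>0$.

\subsection{Analytical derivation of periastron and nodal precession}

Let $\alpha<r_p$. The radial and polar motions are separately periodic in Mino time. If $f$ is one of the rates~\eqref{rates}, the long-time average gain of the corresponding variable per radial cycle is found by replacing the polar part of $f$ with its Mino-time average~\cite{Drasco}. We denote the result of this replacement by $\bar f(r)$. Since $\delta$, $\nu$ and $m$ enter linearly, their averages also satisfy Eq.~\eqref{polarbounds}, and $\bar f>0$. With $u=(1+e\cos\chi)/p$, Eqs.~\eqref{weight} and \eqref{roots} give the gain as
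\begin{equation}
F(\alpha)=\int_0^{2\pi}\frac{\bar f\,\dd\chi}{\sqrt{J\,(1-\alpha^2u^2)}},\qquad
J=(1-E^2)\,r_pr_a\,(1-r_3u)(1-r_4u).
\label{master}
\end{equation}
For $f=\dot\phi,\dot\Omega,\dot t,\dot\tau$ we write $F=\Phi,N,T,\mathcal T$, respectively. Thus $\Phi-2\pi$ is the periastron advance, $N$ is the nodal advance, and $T$ and $\mathcal T$ are the radial periods in coordinate and proper time.

The binomial expansion of the square root converges uniformly in $\chi$ and yields
\begin{equation}
F(\alpha)=\sum_{n=0}^\infty F_n\,\alpha^{2n},\qquad
F_n=\frac1{4^n}\binom{2n}{n}\int_0^{2\pi}\frac{\bar f\,u^{2n}}{\sqrt J}\,\dd\chi>0 .
\label{series}
\end{equation}
The term $F_0$ is the Kerr--Newman value. Since $\bar f/\sqrt J$ is continuous and positive, and the maximum of $u$ is $1/r_p$, we have $F_n^{1/n}\to r_p^{-2}$. We have obtained our first result: \emph{for every bound orbit, $\Phi$, $N$, $T$ and $\mathcal T$ are power series in $\alpha^2$ with strictly positive coefficients and radius of convergence exactly $r_p^2$. In particular, they increase strictly on $0\leq\alpha<r_p$.}

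The behavior at the end of this interval follows from $w/\sqrt R\simeq[r_p/2R'(r_p)]^{1/2}[(r-r_p)(r-\alpha)]^{-1/2}$, valid for $r$ and $\alpha$ near $r_p$. Integrating, we find
\begin{equation}
F(\alpha)=\bar f(r_p)\sqrt{\frac{2r_p}{R'(r_p)}}\;\ln\frac{r_p}{|r_p-\alpha|}+\mathcal O(1),\qquad \alpha\to r_p .
\label{logdiv}
\end{equation}

Positivity also controls the truncation error. Equation~\eqref{series} gives $F_{n+1}\leq F_n/r_p^2$, so for $0<\alpha<r_p$
\begin{equation}
0<F(\alpha)-\sum_{i<n}F_i\,\alpha^{2i}\leq\frac{F_n\,\alpha^{2n}}{1-\alpha^2/r_p^2}.
\label{remainder}
\end{equation}
Furthermore, $w$ is a convex function of $u^2$. Jensen's inequality bounds the integral~\eqref{master} from below, and the chord of $w$ over $0\leq u^2\leq r_p^{-2}$ bounds it from above:
\begin{equation}
\frac{F_0}{\sqrt{1-2\alpha^2F_1/F_0}}\leq F(\alpha)\leq
F_0+2F_1r_p^2\left(\frac1{\sqrt{1-\alpha^2/r_p^2}}-1\right).
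\label{twosided}
\end{equation}
The first two coefficients thus enclose the exact value for every $\alpha<r_p$.

We now evaluate them for $p\gg M$. In this limit $\ell^2=Mp\,[1+\mathcal O(M/p)]$ and $1-E^2=\mathcal O(M/p)$. Dividing $u^4R$ by $(u-1/r_a)(1/r_p-u)$ gives
\begin{equation}
J=\ell^2+q^2-2MK\left(u+\frac2p\right)+\mathcal O\!\left(\frac{M^3}{p}\right),\qquad
\frac K{\ell^2}=1-\frac{2k}{\sqrt{Mp}}+\mathcal O\!\left(\frac Mp\right).
\end{equation}
From Eq.~\eqref{rates}, $\dot\phi=\ell\,[1+2Mku/\ell+\mathcal O(M^2/p^2)]$. Hence
\begin{equation}
\frac{\dot\phi}{\sqrt J}=1+\frac Mp(3+e\cos\chi)-\frac{q^2}{2Mp}-\frac{4k\sqrt M}{p^{3/2}}+\mathcal O\!\left(\frac{M^2}{p^2}\right).
\end{equation}
For $n=0$, Eq.~\eqref{series} returns the familiar Einstein, charge and Lense--Thirring terms. For $n=1$, using also $\dot\Omega\simeq2aMu$ and $\dot t\simeq r^2$, we obtain
\begin{align}
\Phi_1&=\frac{\pi}{2p^2}\left\{(2+e^2)\left[1-\frac{q^2}{2Mp}-\frac{4a\sqrt M\cos\iota}{p^{3/2}}\right]+(6+5e^2)\frac Mp+\mathcal O\!\left(\frac{M^2}{p^2}\right)\right\},\label{Phi1}\\
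N_1&=\frac{\pi a\sqrt M\,(2+3e^2)}{p^{7/2}}\left[1+\mathcal O\!\left(\sqrt{M/p}\right)\right],\qquad
T_1=\frac{\pi}{\sqrt{Mp}}\left[1+\mathcal O\!\left(\frac Mp\right)\right].\label{N1T1}
\end{align}

For earlier treatments of the static terms, see Refs.~\cite{ZhouXie,Araujo,Silva}. The leading correction to the periastron advance is $\pi\alpha^2(1+e^2/2)/p^2$, whereas the formula of Ref.~\cite{ODD} amounts to $\pi\alpha^2(1-e^2)/p^2$. The difference comes from the terms proportional to $\alpha^2u^3$ and $\alpha^2u^4$ in the orbit equation. They were dropped there, but they are of the same order as the term that was kept. At the eccentricity $e=0.8$ used in that work, the correction is larger than reported by a factor $11/3$.

\subsection{Precession rates and redshift signatures}

A distant observer measures the precession rates $(\Phi-2\pi)/T$ and $N/T$. The mean redshift factor $T/\mathcal T$ is the proper-time average of $\dd t/\dd\tau$~\cite{Barack}. In each of these ratios, numerator and denominator both increase with $\alpha$, so a further argument is needed.

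Let $F$ and $G$ be the gains associated with two rates $f$ and $g$. Define $\eta=\bar f/\bar g$, the positive measure $\dd\rho=\bar g\,w\,\dd\chi/\sqrt J$, and $\kappa=\partial\ln w/\partial\alpha^2=1/[2(r^2-\alpha^2)]$. Differentiating Eq.~\eqref{master} gives the identity behind Chebyshev's integral inequality,
\begin{equation}
\frac{\dd}{\dd\alpha^2}\frac FG=\frac1{2G^2}\iint[\eta(r)-\eta(\tilde r)]\,[\kappa(r)-\kappa(\tilde r)]\,\dd\rho\,\dd\tilde\rho .
\label{cheb}
\end{equation}
Since $\kappa$ decreases with $r$, the right-hand side is positive whenever $\eta$ is strictly decreasing on $[r_p,r_a]$. We verify this for the three ratios. In the remainder of this subsection, $V$, $\delta$, $\nu$ and $m$ stand for their averages. We write
\begin{equation}
D\equiv\frac{y\,\dot t}{E}=(r^2+m)y+2Mr-q^2=r^2+a^2+(m-j)y .
\end{equation}
The first form shows that $D$ is positive and increasing.

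For the node,
\begin{equation}
\frac{\dot\Omega}{\dot t}=\frac{aE-(aE-\nu)y}{ED}.
\end{equation}
The numerator is positive. It is also decreasing, because $|\nu|<a/3<aE$. The ratio therefore decreases.

For the redshift,
\begin{equation}
\frac{\dot t}{\dot\tau}=E\left[1+\frac1y\,\frac{2Mr-q^2}{r^2+m}\right].
\label{redshift}
\end{equation}
The derivative of the last fraction has the sign of $Mm+q^2r-Mr^2\leq(a^2+q^2)r-Mr^2<0$. Since $1/y$ decreases as well, so does the ratio.

For the periastron, $\dot\phi/\dot t=(Vy+k)/D$. Using the second form of $D$, Eq.~\eqref{ydef} and $a^2=j+k(v+k)$, we find
\begin{equation}
\left(\frac{\dot\phi}{\dot t}\right)'=-\frac{2r}{D^2}\left[V\zeta+k-k\,\frac{(y-\zeta)\,C}{r^2+j}\right],\qquad
C=v^2+\frac{\ell\,\delta}{E}+\sigma-m>0 .
\label{derivative}
\end{equation}
If $k<0$, the last term in the bracket is positive, and $V\zeta+k\geq v(\zeta-\epsilon)>0$ by Eq.~\eqref{key}. If $k\geq0$, Eq.~\eqref{polarbounds} gives $E^2C\leq E^2v^2+\sigma=K$. The condition $R\geq0$ reads $E^2(r^2+j)\geq y(r^2+K)$, so $(y-\zeta)C<yC<r^2+j$. The bracket is then at least $V\zeta>0$. In both cases $\dot\phi/\dot t$ decreases with $r$.

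It follows that $\Phi/T$ increases with $\alpha$, and so does $-2\pi/T$. This proves our second result: \emph{for every bound orbit, the periastron precession rate $(\Phi-2\pi)/T$, the nodal precession rate $N/T$ and the mean redshift factor $T/\mathcal T$ increase strictly on $0\leq\alpha<r_p$.}

The right-hand side of Eq.~\eqref{cheb} vanishes as $e\to0$. The shifts of the nodal rate and of the mean redshift are therefore absent for circular orbits, and eccentricity is needed to observe them.

By contrast, the instantaneous factor $\dd t/\dd\tau$ is the same function of $(r,\theta)$ for all $\alpha$. The allowed region, $r_p\leq r\leq r_a$ and $|\cos\theta|\leq\sin\iota$, is also the same. The range of the redshift over this region is thus exactly independent of $\alpha$. This explains the constant peak height seen numerically in Ref.~\cite{ODD}. By Eq.~\eqref{N1T1}, the drift of the peaks found there is $\pi\alpha^2/\sqrt{Mp}$ per orbit at leading order.

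\subsection{Orbits through the throat}

For $r_p<\alpha<r_a$, the same constants of motion describe an orbit that crosses the throat and oscillates between $\xi=\pm\xi_a$, with $\xi_a^2=r_a^2-\alpha^2$. One radial cycle now joins an apastron in one universe to the next apastron in the other. Setting $\xi=\xi_a\sin\chi$ in Eq.~\eqref{radial}, we obtain
\begin{equation}
F(\alpha)=2\int_0^{\pi/2}\bar f(r)\,h(r)\,\dd\chi,\qquad
h=\left[\frac{r_a+r}{(1-E^2)(r-r_p)(r-r_3)(r-r_4)}\right]^{1/2},
\end{equation}
where $r^2=\alpha^2\cos^2\chi+r_a^2\sin^2\chi$. At fixed $\chi<\pi/2$ the radius increases with $\alpha$, so $F$ decreases if $\bar fh$ is a decreasing function of $r$. From Eq.~\eqref{roots},
\begin{equation}
-\frac{h'}{h}>\frac12\left(\frac3r-\frac1{2r}\right)=\frac5{4r}.
\end{equation}
The rate $\dot\Omega$ decreases with $r$, and $\dot\phi$ is nonincreasing for $k\geq0$. For $k<0$, Eqs.~\eqref{ydef} and \eqref{key}, together with $j>0$ and $V\geq v$, give
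\begin{equation}
\frac{\dot\phi'}{\dot\phi}\leq\frac{\epsilon\,y'}{y(y-\epsilon)}<\frac{2\epsilon}{ry}<\frac5{4r}.
\end{equation}
The last step uses $\epsilon/y<5/8$, which is proved in Appendix~\ref{app:bound}. Therefore, \emph{$\Phi$ and $N$ decrease strictly on $r_p<\alpha<r_a$.} The enhancement ends exactly at $\alpha=r_p$. A given value of either advance corresponds to at most two throat radii, one on each side of the divergence~\eqref{logdiv}.

\section{Null geodesics in the rotating black bounce spacetime}
\label{sec:null}

\subsection{Analytical derivation of light deflection}

Consider a ray that comes from infinity and turns at the largest zero $r_0$ of $R$. We assume that this zero is simple and that $r_0>\max(r_+,\alpha)$. We fix the incoming angles and the constants of motion, and put $u_0=1/r_0$ and $U=u^4R(1/u)$. The whole trajectory lasts a finite Mino time,
\begin{equation}
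\Lambda(\alpha)=2\int_0^{u_0}\frac{w\,\dd u}{\sqrt U}.
\end{equation}
Let $\Phi$ and $N$ now denote the total changes of $\phi$ and $\Omega$. Then $\Phi-\pi$ is the bending angle, including complete turns, and $N$ is the rotation of the orbital plane about the spin axis. Let $T$ be the travel time between two spheres of large radius $r$, minus its value at $\alpha=0$, in the limit $r\to\infty$.

If $\lambda$ is measured from the incoming end, the function $\psi(\lambda)$ does not depend on $\alpha$, by Eq.~\eqref{psiOmega}. The outgoing value $\psi_{\rm out}=\psi(\Lambda)$ therefore increases strictly with $\alpha$. For a rate $f=f_r(r)+f_\psi(\psi)$, the total change is
\begin{equation}
F(\alpha)=2\int_0^{u_0}\frac{f_r\,w\,\dd u}{\sqrt U}+\int_0^{\Lambda(\alpha)}f_\psi(\psi(\lambda))\,\dd\lambda .
\label{nullmaster}
\end{equation}
No average has been taken here. Using $\partial w/\partial\alpha^2=u^2w^3/2$, the derivatives of the two terms combine into
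\begin{equation}
\frac{\dd F}{\dd\alpha^2}=\int_0^{u_0}f(r,\psi_{\rm out})\,\frac{u^2w^3}{\sqrt U}\,\dd u .
\label{nullderiv}
\end{equation}
This also applies to $T$, because $u^2\dot t$ is bounded.

The rate $\dot t$ is positive by Eq.~\eqref{rates}. In Appendix~\ref{app:null} we prove that, for all $r\geq r_0$ and all $\psi$,
\begin{equation}
\dot\phi>0,\qquad \dot\Omega>0\quad(k\geq0),\qquad \dot\Omega>aM(2u-u_0)\quad(k<0).
\label{nullkey}
\end{equation}
We also show that $U$ decreases on $[0,u_0]$. The derivative~\eqref{nullderiv} is then manifestly positive, except for the node of a retrograde ray, whose rate is negative far from the source. In that case we note that $u^2w^3/\sqrt U$ increases with $u$. Pairing each $u$ with $u_0-u$ shows that its integral against $2u-u_0$ is positive.

We have thus proved our third result: \emph{for every scattered ray, the bending angle $\Phi-\pi$, the rotation $N$ of the orbital plane and the time delay $T$ increase strictly on $0\leq\alpha<r_0$.} For equatorial rays, and for all rays when $a=0$, the rate $\dot\phi$ does not depend on $\psi$. The bending angle is then a power series in $\alpha^2$ whose correction terms are all positive, and Eqs.~\eqref{remainder} and \eqref{twosided} hold for $\Phi$ with $r_p$ replaced by $r_0$.

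In the weak field, $\ell$ is the impact parameter. To leading order, $U\simeq1-\ell^2u^2$, $\dot\phi\simeq\ell$ and $\dot\Omega\simeq2aMu-a^2\cos\iota\,(\ell u^2-1/2\ell)$. At $\alpha=0$, Eq.~\eqref{nullderiv} then gives
\begin{equation}
\frac{\dd\Phi}{\dd\alpha^2}\simeq\frac{\pi}{4\ell^2},\qquad
\frac{\dd N}{\dd\alpha^2}\simeq\frac{a}{\ell^4}\left(\frac{4M}{3}-\frac{\pi a\cos\iota}{16}\right).
\label{nullweak}
\end{equation}
The first expression is the known static result~\cite{Nascimento}. It replaces the correction $M\alpha^2/4\ell^3$ of Ref.~\cite{ODD}. That value was obtained by doubling the angle of one asymptote, although the perturbed solution contains a secular term that contributes differently at the two ends. The second expression would be negative for $a\cos\iota>64M/3\pi$, so some restriction on the spin is necessary for the nodal result.

\subsection{Critical impact parameter}

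It remains to identify the rays that are scattered. The shadows of these spacetimes were obtained in Refs.~\cite{Tsukamoto,Shaikh,Lima}, and we only recast that information in a compact form. For an observer at infinity with polar angle $\theta_o$, define $b=\sqrt K$ and $b\cos\gamma=L/\sin\theta_o-a\sin\theta_o$. Then $(b,\gamma)$ are polar coordinates on the screen, centered on the ray with $K=0$, similar to those of Ref.~\cite{Grenzebach}. The turning-point condition $P=b\sqrt\Delta$ becomes
\begin{equation}
\frac1b=W(r)\equiv\frac{\sqrt\Delta+a\sin\theta_o\cos\gamma}{r^2+a^2\cos^2\theta_o}.
\end{equation}
On $r\geq r_+$, the numerator is concave and increasing, and the denominator is strictly convex. Also, $W\to0^+$ at infinity. Hence $W$ has a unique maximum, at the Kerr--Newman photon radius $r_\gamma$, and decreases beyond it. A ray is scattered precisely when $b$ exceeds
\begin{equation}
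b_c(\gamma)=\frac{1}{W(\max\{\alpha,r_\gamma\})}.
\end{equation}
For $a=q=0$ this gives $b_c=3\sqrt3M$ for $\alpha\leq3M$, and $b_c=\alpha^{3/2}/\sqrt{\alpha-2M}$ for $\alpha>3M$~\cite{Tsukamoto}. The growth of $b_c$ seen in Ref.~\cite{ODD} therefore begins at $\alpha=3M$, and not at the wormhole threshold $\alpha=2M$.

\section{Discussion and Conclusions}
\label{sec:conclusions}

We have shown that the enhancement of precession and light deflection by a black bounce does not depend on weak fields, spherical symmetry or equatorial motion. It holds for every bound orbit and every scattered ray that avoids the throat, for all $a^2+q^2\leq M^2$. It extends to the nodal precession, the precession rates per unit time, the mean redshift and the time delay. For a bound orbit it ends exactly when the throat reaches the periastron.

These results simplify the interpretation of a measurement. If the other parameters of the source and of the orbit are known, any one of these observables determines $\alpha<r_p$ uniquely, and the others provide consistency checks. A measured advance below the Kerr--Newman value excludes every throat smaller than the periastron. For the advances and the periods, Eq.~\eqref{remainder} shows that truncating the series can only overestimate $\alpha$, and Eq.~\eqref{twosided} turns a measured value into an interval for $\alpha$.

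The comparison with Kerr--Newman is not specific to the Simpson--Visser profile. Suppose that $r(\xi)$ in Eq.~\eqref{metric} is any smooth convex function with $\dd r/\dd\xi\to1$ as $\xi\to\infty$. Outside the throat, $w=\dd\xi/\dd r$ is then at least $1$ and nonincreasing in $r$. Along the family $w_s=1+s(w-1)$, with $0\leq s\leq1$, both $\partial_sw_s$ and $\partial_s\ln w_s$ are nonnegative and nonincreasing in $r$. The sign arguments for Eqs.~\eqref{master}, \eqref{cheb} and \eqref{nullderiv} use nothing else. For geodesics that stay outside the throat, the periods, advances, precession rates, mean redshift and bending angles are therefore never smaller than their Kerr--Newman values.

Our analysis is limited to neutral test particles. Among the orbits that cross the throat, it covers those whose constants of motion also belong to a bound Kerr--Newman orbit. Natural next steps are to treat the remaining crossing orbits, to find the largest spin for which the inequalities survive, and to quantify the correlations between $\alpha$ and the other parameters in fits to stellar orbits.

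\appendix

\section{Inequalities for bound orbits}
\label{app:bound}

{\bf Zeros of the radial potential:}
The first step follows the classical analysis of bound Kerr orbits~\cite{Wilkins}. At $r_p$, the derivative $R'=4rEP-2(r-M)(r^2+K)-2r\Delta$ is positive, so $E>0$. Since $R(r_+)=P(r_+)^2\geq0$ and $R<0$ just below $r_p$, there is a third zero $r_3\in[r_+,r_p)$.

If $E\geq1$, then $R\to+\infty$ and there is a fourth positive zero beyond $r_a$. This is impossible for $E=1$, where $R$ is cubic. It is also impossible for $E>1$, where the sum of the zeros is negative by Eq.~\eqref{Rexp}. Thus $E<1$ and $\beta\geq0$, and Eq.~\eqref{polar} gives $Q\geq0$. The product of the zeros is $(a^2Q+q^2K)/(1-E^2)\geq0$, so $r_4\geq0$. Finally, $R$ is negative both just above $r_a$ and at infinity, which forces $r_4<r_p$. This proves Eq.~\eqref{roots}.

Let $S_1$ and $S_2$ be the first two elementary symmetric functions of the zeros. Because $r_a>r_p>r_3\geq M$, we have $S_1>3M$ and
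\begin{equation}
S_2\geq r_ar_p+r_pr_3+r_3r_a+r_4r_a\geq MS_1 .
\end{equation}
By Eq.~\eqref{Rexp}, $(1-E^2)S_1=2M$, which gives $E^2>1/3$. Likewise, $Q+L^2+\beta+q^2=(1-E^2)S_2\geq2M^2$. Therefore
\begin{equation}
Q+L^2\geq M^2+a^2-\beta>\beta,
\end{equation}
where we used $\beta\leq2a^2/3$. This is Eq.~\eqref{Qcond}. It also implies
\begin{equation}
\ell^2=Q+L^2-\beta\sin^2\iota\geq M^2+a^2-a^2(1+\sin^2\iota)\geq k^2 .
\end{equation}
Hence $v>0$. The bounds~\eqref{polarbounds} follow from Eq.~\eqref{polarparts}, using $|k|\leq\ell\leq\dot\psi$.

{\bf Upper bounds in Eq.~\eqref{key}:}
On the orbit, $P^2\geq\Delta r^2$. With Eq.~\eqref{Deltabound}, this gives $y=E\Delta/P\leq E(1-M/r)$. Therefore $y<E$ and $y-\zeta=1-M/r-y>0$.

{\bf Lower bound at periastron:}
At a zero of $R$ one has $R'=2r\Delta\,(E^2\zeta/y^2-1)$. Consequently, at $r=r_p$,
\begin{equation}
\zeta>\frac{y^2}{E^2}>y^2 .
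\label{A1}
\end{equation}
This gives $\zeta(r_p)>\epsilon$ when $k\geq0$.

Let now $k<0$, so that $j=\sigma+\epsilon v^2>0$. The equation $R(r_p)=0$ reads $E^2(r^2+j)=y(r^2+K)$, that is, $v^2(y-\epsilon)=(r^2+\sigma)(1-y/E^2)$. Combining it with Eq.~\eqref{A1}, we get
\begin{equation}
v^2y\,(y-\epsilon)>r^2(y-\zeta)>0\qquad\text{at }r=r_p .
\label{A2}
\end{equation}
Suppose that $\epsilon\geq\zeta$ at this point. Then $0<y-\epsilon\leq y-\zeta$, and Eq.~\eqref{A2} gives $v^2y>r^2$. It follows that
\begin{equation}
\Delta=y\,(r^2+\sigma+\epsilon v^2)>r^2(y+\zeta).
\end{equation}
Put $x=\sqrt{M/r_p}<1$. The inequality $\zeta>y^2$ is equivalent to $(1-y)^2<x^2$, so $y>1-x$ and $\zeta>(1-x)^2$. Since $\Delta\leq r^2(1-x^2)^2$, we would have $(1-x^2)^2>(1-x)(2-x)$. This contradicts the identity
\begin{equation}
(1-x)(2-x)-(1-x^2)^2=(1-x)\left[(1-x)^2+x^3\right]>0 .
\end{equation}
Thus $\zeta(r_p)>\epsilon$ in all cases. In particular, $\epsilon<1$.

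{\bf Lower bound along the orbit:}
For $k\geq0$ and $k<0$, respectively, consider the functions
\begin{align}
r(r^2+j)\,\zeta&=r^3-3Mr^2+\left[2(a^2+q^2)-j\right]r+Mj,\\
(r^2+j)(\zeta-\epsilon)&=(1-\epsilon)r^2-3Mr+2(a^2+q^2)-(1+\epsilon)j+\frac{Mj}{r}.
\end{align}
Each is convex for $r\geq M$. Their values at $r=M$ are $2M\Delta(M)$ and $2\Delta(M)-\epsilon(M^2+j)$, both nonpositive. Each is positive at $r_p>M$, and so by convexity it is positive for all $r\geq r_p$. This completes the proof of Eq.~\eqref{key}.

{\bf Bound on $\epsilon/y$:}
For $k<0$ we have $j>0$, and hence $y\leq(1-M/r)^2$. Together with $\zeta>0$, this gives $r_p>2M$. It also gives $r^2(y-\zeta)\geq M(r-M)$. At $r_p$, Eq.~\eqref{A2} therefore yields
\begin{equation}
v^2y\,(y-\epsilon)>M^2\geq k^2=\epsilon^2v^2 .
\end{equation}
Thus $1-\epsilon/y>(\epsilon/y)^2$, which means $\epsilon/y<(\sqrt5-1)/2<5/8$. Since $y$ increases, the bound holds on all of $[r_p,r_a]$.

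\section{Inequalities for scattered rays}
\label{app:null}

{\bf Zeros of the radial potential:}
For light, $\beta=-a^2$, and Eq.~\eqref{Rexp} can be written as
\begin{equation}
R=r^4+(a^2-Q-L^2)r^2+K(2Mr-a^2-q^2)+a^2(L-a)^2 .
\end{equation}
A zero $r_0>r_+$ therefore requires $Q+L^2>a^2$. With $z=\cos\theta$, Eq.~\eqref{polar} reads $\dot z^2=Q-(Q+L^2-a^2)z^2-a^2z^4$, so $Q\geq0$. This proves Eq.~\eqref{Qcond}, and it follows that $\ell>a$ and $v>0$.

The quartic $R$ has a second zero in $[r_+,r_0)$, because $R(r_+)\geq0$. It has a third in $(-\infty,0]$, because $R(0)\leq0$. All four zeros $r_i$ are thus real, and their sum vanishes. From $U=\prod_i(1-r_iu)$ we obtain, for $0<u<u_0$,
\begin{equation}
-\frac1U\frac{\dd U}{\dd u}=\sum_i\frac{r_i}{1-r_iu}=u\sum_i\frac{r_i^2}{1-r_iu}>0 .
\end{equation}
Hence $U$ is decreasing.

If $a=0$, then $\dot\phi=\ell>0$ and there is nothing more to prove. We assume $a>0$ below. At the turning point, $r_0^2+j=v\sqrt\Delta$ and $y=\sqrt\Delta/v$.

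{\bf Rays with $k\geq0$:}
The inequality $y<1$ is equivalent to $2Mr-q^2>aL$, so it is enough to prove it at $r_0$. If it failed there, then $v\leq\sqrt\Delta\leq r_0-M$, and so $\ell=v+k\leq r_0$. This would give $aL\leq Mr_0<2Mr_0-q^2$, a contradiction. Since $\nu\geq0$ for these rays, Eq.~\eqref{rates} gives $\dot\Omega>0$. Then $\dot\phi=\dot\psi+\cos\iota\,\dot\Omega>0$.

{\bf Rays with $k<0$:}
Here $j>0$, so $y\leq(1-M/r)^2$. This implies $y'>0$ and $1/y-1\geq2Mu$. The turning-point condition becomes $v(\sqrt\Delta-|k|)=r_0^2+\sigma$, with $\Delta$ evaluated at $r_0$. For $r\geq r_0$ it follows that
\begin{equation}
v+\frac ky\geq\frac{r_0^2+\sigma}{\sqrt{\Delta(r_0)}}>r_0 .
\end{equation}
As $|\delta|\leq a^2/\ell<a$, we obtain $\dot\phi>r_0-a>0$. The same condition gives $v>r_0^2/(r_0-M)>r_0+M$, and hence $\ell=v-|k|>r_0$. Therefore $|\nu|\leq a^2/\ell<aMu_0$, and Eq.~\eqref{rates} yields $\dot\Omega>aM(2u-u_0)$. This completes the proof of Eq.~\eqref{nullkey}.

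\end{document}
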